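# Exact rates of convergence for generalized Feigin–Tweedie Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favaro, Guglielmi and Walker (*Bernoulli* **18** (2012) 1002–1030) introduced a family of Markov chains, indexed by an integer $n$, which converge to the mean of a Dirichlet process. They proved geometric ergodicity under a moment condition, asked for an explicit bound on the rate, and conjectured that the rate improves with $n$. We give such a bound, and we determine the rate in total variation exactly, for every non-degenerate parameter measure, every $n$ and every starting point. The conjecture follows. For a diffuse parameter measure with a second logarithmic moment, we also find the distance from stationarity up to constant factors. A counterexample shows that the distance at a fixed time need not decrease with $n$.

*Keywords:* Bayesian nonparametrics; Cifarelli–Regazzini identity; Dirichlet process; geometric ergodicity; Pólya urn scheme; total variation distance

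## 1. Introduction

Linear functionals of the Dirichlet process are basic objects in Bayesian nonparametrics. Feigin and Tweedie [5] showed that their laws are invariant measures of simple Markov chains. These chains can be used for simulation, and one then needs to know how fast they converge. Every linear functional is the mean of a Dirichlet process on the real line, so we consider means only.

Throughout, $\alpha=a\alpha_0$ is a measure on $\mathbb R$ with total mass $a\in(0,\infty)$, not concentrated at one point, and such that
$$\int\log(1+|y|)\,\alpha(dy)<\infty. \tag{1}$$
Condition (1) is necessary and sufficient for the existence of the mean $M$ of a Dirichlet process with parameter $\alpha$ [5]. We write $\mathscr M$ for the law of $M$.

Fix $n\ge1$. Let $Y_1,\dots,Y_n$ be a Pólya sequence with parameter $\alpha$, let $(q_1,\dots,q_n)$ be an independent Dirichlet$(1,\dots,1)$ vector, and put $T=\sum_iq_iY_i$. Let $A$ be an independent Beta$(a,n)$ random variable (r.v.). Given independent copies $(A_m,T_m)$ of $(A,T)$, the chain of Favaro, Guglielmi and Walker [4] is
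$$M^{(n)}_m=(1-A_m)T_m+A_mM^{(n)}_{m-1},\qquad M_0^{(n)}=x. \tag{2}$$
Its invariant law is $\mathscr M$ for every $n$ ([4], Theorem 4), and $n=1$ gives the Feigin–Tweedie chain. Let $K$ be its transition kernel, and set
$$d_m(x)=d^{(n)}_m(x)=\sup_E|K^m(x,E)-\mathscr M(E)|,\qquad \rho_n(x)=\limsup_{m\to\infty}d_m^{(n)}(x)^{1/m}.$$

For $n=1$, Guglielmi and Tweedie [6] proved geometric ergodicity, with upper bounds on the rate, when $\alpha$ has a finite mean. Jarner and Tweedie [9] gave necessary and sufficient conditions for geometric and polynomial ergodicity. Roberts and Rosenthal [14] obtained quantitative upper bounds by one-shot coupling, a method developed further in [12, 16]. In particular, [16] bounds the rate of a random-coefficient autoregression by the mean absolute value of its coefficient. That result requires the additive term to have a uniformly bounded conditional density, which is never the case in (2). Quasi-compactness methods for related chains are found in [7, 10].

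For general $n$, Theorem 5 and Remark 1 of [4] show that $\rho_n(x)<1$ if $\alpha$ has a moment of some positive order. An explicit bound is stated there as an open problem, and it is conjectured that convergence becomes faster as $n$ grows.

Our main result is a formula for $\rho_n(x)$ which needs no further assumption. Let
$$b=\max_y\alpha\{y\}\in[0,a),\qquad s_*=\sup\Big\{s\ge0:\int|y|^s\alpha(dy)<\infty\Big\},$$
and let $\mu$ be the mean of $\alpha_0$ when it exists. Put
$$s(x)=\begin{cases}\min(s_*,2),&\text{if } s_*>1\text{ and }x=\mu,\\ \min(s_*,1),&\text{otherwise.}\end{cases}$$
With $(z)_n=z(z+1)\cdots(z+n-1)$, we prove that
$$\rho_n(x)=\max\left\{\frac{(b)_n}{(a)_n},\ \frac{(a)_n}{(a+s(x))_n}\right\}. \tag{3}$$

Section 2 establishes a smoothing property of the chain and deduces an explicit bound. Section 3 contains (3), finer asymptotics for $d_m(x)$, and the dependence on $n$. Section 4 lists what remains open. The results of Section 3 are proved in the Appendix.

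## 2. A smoothing property and an explicit bound

We use the notation
$$\lambda(s)=\mathbb E A^s=\frac{(a)_n}{(a+s)_n},\qquad \kappa=\frac{(b)_n}{(a)_n},\qquad \gamma=\frac{2B(2a,2n-1)}{B(a,n)^2},$$
where $B$ is the Beta function. The letters $c,C$ denote positive constants which do not depend on $m$, and $\asymp$ means that a ratio lies between two such constants.

As is usual for iterated random functions [3], we compose the maps $\Psi_j(u)=(1-A_j)T_j+A_ju$ backwards:
$$\Psi_1\circ\dots\circ\Psi_m(u)=R_m+\Pi_mu,\qquad \Pi_m=A_1\cdots A_m,\qquad R_m=\sum_{j=1}^m(\Pi_{j-1}-\Pi_j)T_j.$$
Take $M$ independent of these maps. Put $\xi_m=\Pi_m(M-x)$ and $\nu_m=\mathscr M-K^m(x,\cdot)$. Then $d_m(x)=\frac12\|\nu_m\|$, where $\|\cdot\|$ is the total variation norm, and
$$\nu_mg=\mathbb E\big[g(R_m+\Pi_mx+\xi_m)-g(R_m+\Pi_mx)\big]. \tag{4}$$

Let $Q(\delta)=\sup_y\mathbb P(|T-y|\le\delta)$. Given $Y_1,\dots,Y_n$, the r.v. $T$ has no atoms unless all the $Y_i$ coincide. Hence $\mathbb P(T=y)=(\alpha\{y\})_n/(a)_n$, and $Q(\delta)\downarrow\kappa$ as $\delta\downarrow0$.

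Following the idea of one-shot coupling [14], we use a few steps of the chain for smoothing and the others for contraction. Since $\alpha$ may be singular, the smoothing has to come from the weights, and it takes place at random times. Fix $\delta>0$, set $\tau_0=0$, and define
$$\tau_i=\min\{k\ge\tau_{i-1}+2:\ |T_k-T_{k-1}|>\delta\}.$$
Then $\mathbb P(\tau_1>k)\le Q(\delta)^{k-1}$ for $k\ge1$. When $Q(\delta)<1$, the increments $\tau_i-\tau_{i-1}$ are finite, independent and identically distributed. So, for any $r>\kappa$ and $l\geq1$, we can choose $\delta$ such that
$$\mathbb P(\tau_l\ge k)\le Cr^k,\qquad k\ge 0. \tag{5}$$

**Lemma 1.** *Fix $l\ge1$. For bounded measurable $f$, let $S_kf(u)=\mathbb E[f(R_k+\Pi_ku);\tau_l=k]$. Then $S_kf$ is continuous, and its distributional derivatives satisfy*
$$\|(S_kf)^{(i)}\|_\infty\le(2\gamma/\delta)^i\,\|f\|_\infty\,\mathbb P(\tau_l=k),\qquad 0\le i\le l. \tag{6}$$
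*Moreover,*
$$\Big|\nu_mf-\sum_{k=2}^m\nu_{m-k}(S_kf)\Big|\le2\|f\|_\infty\,\mathbb P(\tau_l>m). \tag{7}$$

**Proof.** With $W=A_{j-1}A_j$ we have
$$\Psi_{j-1}\circ\Psi_j(u)=T_{j-1}+A_{j-1}(T_j-T_{j-1})+W(u-T_j). \tag{8}$$
The density of $(A_{j-1},W)$ is
$$B(a,n)^{-2}\,w^{a-1}t^{-1}[(1-t)(1-w/t)]^{n-1},\qquad 0<w<t<1.$$
Its logarithm is concave in $\log t$, so the conditional density of $A_{j-1}$ given $W=w$ is unimodal. Its total variation as a function on $\mathbb R$ is therefore $2H(w)$, where $H(w)$ is its supremum. Since $t^{-1}\le w^{-1}$ and $(1-t)(1-w/t)\le(1-\sqrt w)^2$,
$$\mathbb E[WH(W)]\le B(a,n)^{-2}\int_0^1w^{a-1}(1-\sqrt w)^{2n-2}\,dw=\gamma. \tag{9}$$

Condition on all the $T_j$, which determine the $\tau_i$, and suppose that $\tau_l=k$. The pairs $\{\tau_i-1,\tau_i\}$, $i\le l$, are disjoint. Condition also on the products $W_i=A_{\tau_i-1}A_{\tau_i}$ and on the $A_j$ outside these pairs. This fixes $\Pi_k$ and each $\Pi_{\tau_i-2}$.

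By (8), $R_k$ is now a constant plus the sum of the independent r.v.s
$$\Pi_{\tau_i-2}(T_{\tau_i}-T_{\tau_i-1})A_{\tau_i-1},\qquad i=1,\dots,l.$$
The $i$th of them has a density of total variation at most $2H(W_i)/(\delta\Pi_{\tau_i-2})$. The conditional expectation of $f(R_k+\Pi_ku)$ is a convolution with these densities, and is thus continuous in $u$.

Let each derivative in $u$ fall on a different density. The derivative that falls on the $i$th density contributes a factor of at most
$$\frac{2H(W_i)\Pi_k}{\delta\,\Pi_{\tau_i-2}}\le\frac{2W_iH(W_i)}{\delta}.$$
Given the $T_j$, the $W_i$ are independent copies of $W$, so (6) follows from (9).

Finally, $\{\tau_l=k\}$ depends only on $T_1,\dots,T_k$. Hence
$$K^mf(u)=\sum_{k=2}^mK^{m-k}S_kf(u)+\mathbb E[f(R_m+\Pi_mu);\tau_l>m].$$
Integrating against $\mathscr M-\delta_x$ gives (7). ∎

The same conditioning shows that the law of $R_m+\Pi_mM$ restricted to $\{\tau_1\le m\}$ is absolutely continuous. Letting $m\to\infty$, we recover the known fact that $\mathscr M$ has a density.

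The next theorem provides the bound asked for in [4].

**Theorem 1.** *Let $0<s\le1$, $\delta>0$ and $Q=Q(\delta)$. For all $x$ and all $m\ge2$,*
$$d_m(x)\le Q^{m-1}+\Big(\frac\gamma\delta\Big)^sB(s,a)\int|y-x|^s\alpha(dy)\ \sum_{k=0}^{m-2}Q^k\lambda(s)^{m-2-k}.$$
*In particular, if $\alpha_0$ has a density bounded by $D$, then with $\lambda=a/(a+n)$,*
$$d_m(x)\le(\lambda/2)^{m-1}+8nD\gamma\,\lambda^{m-3}\int|y-x|\,\alpha_0(dy).$$

**Proof.** Apply Lemma 1 with $l=1$ and $f=\mathbf 1_E-\frac12$. By (4),
$$d_m(x)\le\mathbb P(\tau_1>m)+\sum_{k=2}^m\mathbb P(\tau_1=k)\,\mathbb E\min\{1,\gamma|\xi_{m-k}|/\delta\}. \tag{10}$$
Here $\mathbb P(\tau_1=k)\le Q^{k-2}$, and the expectation is at most $(\gamma/\delta)^s\lambda(s)^{m-k}\mathbb E|M-x|^s$.

By [15], $M$ has the law of $\sum_ip_iZ_i$, where the $Z_i$ are independent with law $\alpha_0$, and the $p_i$ are Beta$(1,a)$ stick-breaking weights independent of them. Therefore
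$$\mathbb E|M-x|^s\le\mathbb E|Z_1-x|^s\sum_i\mathbb Ep_i^s=B(s,a)\int|y-x|^s\alpha(dy).$$
This proves the first bound.

For the second, condition on the $q_i$ and on the pattern of ties among the $Y_i$. The distinct values are independent with law $\alpha_0$, and one of them has weight at least $1/n$ in $T$. Thus $Q(\delta)\le2nD\delta$. Take $s=1$ and $\delta=\lambda/(4nD)$. ∎

## 3. The exact rate and the role of the parameter $n$

The proofs of the theorems in this section are given in the Appendix.

**Theorem 2.** *For every $n\ge1$ and $x\in\mathbb R$, formula (3) holds; that is,*
$$\rho_n(x)=\max\{\kappa,\lambda(s(x))\}.$$

Consequently, optimizing Theorem 1 over $s$ and $\delta$ gives the true rate at every starting point, except possibly $x=\mu$.

To describe the distance itself, define
$$\Lambda(w)=\int\log\big(1+iw(y-x)\big)\,\alpha(dy)=\ell(w)+i\vartheta(w),\qquad e_m(x)=|\mathbb E\Lambda(\Pi_m)|.$$
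Here $\ell$ and $\vartheta$ are real, so that $\ell(w)=\frac12\int\log(1+w^2(y-x)^2)\,\alpha(dy)$.

Let $\mathbb P_s$ be the probability under which the $A_j$ are independent Beta$(a+s,n)$ r.v.s, everything else being unchanged. For functions of $A_1,\dots,A_m$, the $T_j$ and $M$, we have $\mathbb E[\Pi_m^s\,\cdot\,]=\lambda(s)^m\mathbb E_s[\,\cdot\,]$.

**Theorem 3.** *Fix $n$ and $x$.*

(i) *Suppose that $\int\log^2(1+|y|)\,\alpha(dy)<\infty$. For every $r>\kappa$,*
$$c\,e_m(x)\le d_m(x)\le C\sum_{k=0}^mr^ke_{m-k}(x).$$
*If moreover $\kappa<\lambda(2)$, and in particular if $\alpha$ is diffuse, then $d_m(x)\asymp e_m(x)$.*

(ii) *Suppose that $\alpha$ has a finite mean and $\kappa<a/(a+n)$. Under $\mathbb P_1$, the limit $R_\infty$ of $R_m$ has a density $h$ whose distributional derivative $h'$ is a finite signed measure, and*
$$\lim_{m\to\infty}\Big(\frac{a+n}a\Big)^md_m(x)=\tfrac12\,|x-\mu|\,\|h'\|.$$

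(iii) *If $\ell$ is slowly varying at $0$, then $d_m(x)\sim\mathbb E\,\ell(\Pi_m)$.*

For $n=1$, the stick-breaking representation identifies $h$ as the density of the Dirichlet mean with parameter $(a+1)\alpha_0$.

We can now settle the conjecture of [4].

**Corollary 1.** *The chain (2) is geometrically ergodic if and only if $s_*>0$. In that case, for every $x$, the rate $\rho_n(x)$ decreases strictly to $0$ as $n$ increases, and $\rho_n(x)>\rho_1(x)^n$ for $n\ge2$.*

**Proof.** The two terms in (3) are
$$\prod_{j=0}^{n-1}\frac{b+j}{a+j}\qquad\text{and}\qquad\prod_{j=0}^{n-1}\frac{a+j}{a+s(x)+j}.$$
The first vanishes if $b=0$, and the second equals $1$ if $s_*=0$. Otherwise each product tends to $0$, and its factors lie in $(0,1)$ and increase strictly with $j$. ∎

The last inequality of the corollary limits the gain from a large $n$. If cost is measured by the number of Pólya variables drawn, then $n=1$ has the best rate per unit cost.

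A stronger form of the conjecture would be that $d_m^{(n)}(x)$ decreases in $n$ for each fixed $m$. This is false.

**Theorem 4.** *There is a measure $\alpha$ on $[0,1]$ with a bounded density such that $d_1^{(2)}(1/4)>d_1^{(1)}(1/4)$.*

**Example 1.** Let $\alpha_0$ be uniform or Gaussian, as in the simulations of [4]. For $x\ne\mu$, the distance $d_m(x)$ is asymptotic to a positive multiple of $(a/(a+n))^m$. Starting at the mean is exponentially better:
$$d_m(\mu)\asymp\Big(\frac{a(a+1)}{(a+n)(a+n+1)}\Big)^m.$$

**Example 2.** Let $\alpha_0$ be standard Cauchy. Then $\Lambda(w)=a\log(1+w-iwx)$ for $w>0$. Hence $d_m(x)\asymp(a/(a+n))^m$ for every $x$, although $\alpha_0$ has no mean.

**Example 3.** Suppose that $\alpha\{|y|>t\}\sim(\log t)^{-1-p}$ for some $p>0$. Then $\ell(w)\sim p^{-1}(\log(1/w))^{-p}$. The r.v. $-m^{-1}\log\Pi_m$ concentrates exponentially fast around its mean, so Theorem 3(iii) gives
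$$d_m(x)\sim\frac1p\Big(m\sum_{j=0}^{n-1}\frac1{a+j}\Big)^{-p}.$$
In this case a larger $n$ improves only the constant.

## 4. Concluding remarks

The rate (3) depends on $\alpha$ only through its total mass, its largest atom and its moment index, together with the position of its mean. Both Theorem 2 and Corollary 1 hold whenever the Dirichlet mean exists and is not constant.

The finer description in Theorem 3 does not cover every case. We have not determined the subexponential factors in $d_m(x)$ when an atom governs the rate. Nor have we decided whether the second logarithmic moment can be dropped from Theorem 3(i).

## Appendix

### A.1. Estimates for smooth test functions

Translating $\alpha$ and $x$ together does not change $d_m(x)$. In this subsection we take $x=0$, so that $\xi_m=\Pi_mM$. Put
$$\varphi(z)=\frac{z^2}{1+z^2},\qquad\psi(z)=\frac z{1+z^2},$$
$$v(w)=\mathbb E\varphi(wM),\qquad V_m=\mathbb E\varphi(\xi_m),\qquad U_m=\mathbb E\psi(\xi_m).$$
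We use the Cifarelli–Regazzini identity [2, 11]: under (1),
$$\mathbb E(1+iwM)^{-a}=e^{-\Lambda(w)},\qquad w\in\mathbb R. \tag{11}$$

**Lemma 2.** *We have $V_m\asymp\mathbb E\ell(\Pi_m)$ and $V_m+|U_m|\asymp e_m(0)$.*

**Proof.** For real $z$,
$$1-\operatorname{Re}(1+iz)^{-a}\asymp\varphi(z),\qquad \operatorname{Im}(1+iz)^{-a}=-a\psi(z)+O(\varphi(z)).$$
Since $\vartheta(w)=\int\arctan(wy)\,\alpha(dy)$, the Cauchy–Schwarz inequality gives
$$\vartheta(w)^2\le C\int\varphi(wy)\,\alpha(dy)\le C\ell(w). \tag{12}$$
On $(0,1]$ the functions $\ell$ and $\vartheta$ are bounded, and
$$1-e^{-\ell}\le1-e^{-\ell}\cos\vartheta\le\ell+\vartheta^2/2.$$
The real part of (11) therefore gives $v\asymp\ell$ on $(0,1]$. The imaginary part gives $a\,\mathbb E\psi(wM)=\vartheta(w)+O(\ell(w))$. Set $w=\Pi_m$ and take expectations. ∎

The main difficulty in (4) is the dependence between $R_m$ and $\Pi_m$. We control it with Harris's inequality [8], by which a nondecreasing and a nonincreasing function of independent real r.v.s have nonpositive covariance.

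Let $\Xi\ge0$ be a bounded function of $A_1,\dots,A_m$ and the $T_j$, nondecreasing in each $A_j$. Let $f\ge0$ be bounded, with $f(w)/w^2$ nonincreasing. Integrating out the $T_j$ and applying Harris's inequality under $\mathbb P_2$, we get
$$\mathbb E[\Xi f(\Pi_m)]=\lambda(2)^m\,\mathbb E_2\big[\Xi\, f(\Pi_m)/\Pi_m^2\big]\le\mathbb E_2[\Xi]\ \mathbb Ef(\Pi_m). \tag{13}$$
This applies to $f=v$ and to $f(w)=\mathbb E\min(1,w|M|)$.

Let $r_0=\mathbb E_2A<1$, and note that $\mathbb E_1A\le r_0$. Define
$$\bar R_m=\sum_{j\le m}\Pi_{j-1}|T_j|,\qquad \chi(w)=\sum_{k\ge0}\mathbb E\min(1,wr_0^k|T|),\qquad \eta=\sum_{j\ge0}\chi(r_0^j).$$
We have $|R_m|\le\bar R_m$. The function $\chi$ is nondecreasing and concave, and it is finite by (1), because $|T|\le\max_i|Y_i|$. By Jensen's inequality,
$$\mathbb E_s\min(1,\bar R_\infty)\le\sum_{j\ge1}\mathbb E_s\min(1,\Pi_{j-1}|T_j|)\le\chi(1)\le\eta,\qquad s=1,2. \tag{14}$$
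In particular, $\bar R_\infty<\infty$ almost surely under $\mathbb P_1$ and $\mathbb P_2$. Also
$$\eta=\sum_{k\ge0}(k+1)\,\mathbb E\min(1,r_0^k|T|),$$
which is finite under the hypothesis of Theorem 3(i).

**Lemma 3.** *There is a constant $C=C(a,n)$ such that, for every $1$-Lipschitz $F:\mathbb R\to\mathbb C$ with $|F|\le1$,*
$$\big|\mathbb E[F(R_m)\psi(\xi_m)]-U_m\,\mathbb E_1F(R_m)\big|\le C\eta V_m.$$

**Proof.** Let $J(w)=\mathbb E[M/(1+w^2M^2)]$, so that $\mathbb E\psi(wM)=wJ(w)$. Let $F_j=\mathbb E_1[F(R_m)\mid A_1,\dots,A_j]$. The expression inside the absolute value equals
$$\lambda(1)^m\operatorname{Cov}_1\big(F(R_m),J(\Pi_m)\big)=\lambda(1)^m\sum_{j=1}^m\mathbb E_1\Big[(F_j-F_{j-1})\big(J(\Pi_m)-J(\Pi_m/A_j)\big)\Big]. \tag{15}$$
The term $J(\Pi_m/A_j)$ may be inserted because it does not involve $A_j$, while $F_j-F_{j-1}$ integrates to zero in $A_j$.

To bound the first factor, note that $|F(R_m)-F(R_{j-1})|\le2\min(1,|R_m-R_{j-1}|)$ and
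$$|R_m-R_{j-1}|\le\Pi_{j-1}\Big(|T_j|+\sum_{k>j}A_{j+1}\cdots A_{k-1}|T_k|\Big).$$
Arguing as in (14), both $F_j$ and $F_{j-1}$ lie within $4\chi(\Pi_{j-1})$ of $\mathbb E_1[F(R_{j-1})\mid A_1,\dots,A_{j-1}]$. Hence $|F_j-F_{j-1}|\le8\chi(\Pi_{j-1})$.

For the second factor, put $\bar v(w)=v(w)/w^2$. This function is nonincreasing, and $|J'|\le\bar v$. The $\mathbb P_1$-density of $A$ is proportional to $t^a(1-t)^{n-1}$, so
$$\begin{aligned}\mathbb E_1|J(wA)-J(w)|&\le w\int_0^1\mathbb P_1(A<t)\,\bar v(wt)\,dt\\&\le Cw\int_0^{1/2}t^{a+1}\bar v(wt)\,dt\le C\,\mathbb E_1[wA\,\bar v(wA)].\end{aligned}$$

Apply this with $w=\Pi_m/A_j$. The $j$th term of (15) then has modulus at most
$$C\lambda(1)^m\mathbb E_1[\chi(\Pi_{j-1})\Pi_m\bar v(\Pi_m)]=C\,\mathbb E[\chi(\Pi_{j-1})v(\Pi_m)]\le C\chi(r_0^{j-1})V_m,$$
by (13) and the concavity of $\chi$. Summing over $j$ completes the proof. ∎

Write $\|g\|_{C^2}=\max_{i\le2}\|g^{(i)}\|_\infty$.

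**Lemma 4.** *If $\eta<\infty$, then $|\nu_mg|\le C\|g\|_{C^2}(V_m+|U_m|)$ for every $g$ of class $C^2$, and $d_m(0)\ge c\,(V_m+|U_m|)$.*

**Proof.** Put $\Delta(y,z)=g(y+z)-g(y)-g'(y)\psi(z)$. Taylor's formula for $|z|\le1$, and boundedness for $|z|>1$, give
$$|\Delta(y,z)|\le C\|g\|_{C^2}\,\varphi(z). \tag{16}$$
By (4),
$$\nu_mg=\mathbb E\Delta(R_m,\xi_m)+\mathbb E[g'(R_m)\psi(\xi_m)].$$
The first claim now follows from Lemma 3.

For the second, take $g(y)=(1-iy)^{-1}=1-\varphi(y)+i\psi(y)$. Then $g'(0)=i$ and $\Delta(0,z)=-\varphi(z)$. Applying (16) to $g$ and to $g'$, we obtain
$$|\Delta(y,z)+\varphi(z)|\le C\min(1,|y|)\,\varphi(z).$$
By (13), (14) and Lemma 3,
$$|\nu_mg+V_m-iU_m|\le C(a,n)\,\eta\,(V_m+|U_m|).$$
Since $|\nu_mg|\le2d_m(0)$, the claim holds whenever $\eta$ is smaller than a constant depending only on $a$ and $n$.

In general, replace $\alpha$ by its image under $y\mapsto ty$, with $t>0$. This leaves $d_m(0)$ unchanged, and $\eta\to0$ as $t\to0$ by dominated convergence. For fixed $t$ we have $\varphi(tz)\asymp\varphi(z)$ and $\psi(tz)=t\psi(z)+O(\varphi(z))$. Thus $V_m+|U_m|$ changes only by a factor bounded away from $0$ and $\infty$. ∎

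The next lemma needs only (1). Put $\omega(z)=1-(1+|z|)^{-a}$, so that $\omega(z)\asymp\min(1,|z|)$. The sequence $L_m=\mathbb E\omega(\xi_m)$ is positive and decreasing.

**Lemma 5.** *Suppose that $L_{m+1}/L_m\to1$ along a subsequence. Along that subsequence, $\mathbb E\min(1,t|\xi_m|)\sim L_m$ for every $t>0$, and $\liminf d_m(0)/L_m\ge1$.*

**Proof.** The function $\omega(z)-\mathbb E\omega(Az)$ is nonnegative, and on $|z|\le t$ it is at least $c_t|z|$ for some $c_t>0$. Its expectation at $z=\xi_m$ is $L_m-L_{m+1}$. Hence
$$\mathbb E\big[|\xi_m|;|\xi_m|\le t\big]=o(L_m)\qquad\text{for every }t>0.$$
Since $\omega(z)\to1$ as $|z|\to\infty$, it follows that $\mathbb P(|\xi_m|>t)\sim L_m$ for every $t>0$. These two facts give the first claim.

Now let $g(y)=\min\{1,(|y|-t)^+\}$. Considering the cases $\bar R_m\le t$ and $\bar R_m>t$ separately, we find that
$$g(R_m+\xi_m)-g(R_m)\ge\mathbf 1\{|\xi_m|>2t+1\}-2\cdot\mathbf 1\{\bar R_m>t\}\min(1,|\xi_m|).$$
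By (4) and (13), $\liminf d_m(0)/L_m\ge1-2\,\mathbb P_2(\bar R_\infty>t)$. Let $t\to\infty$. ∎

### A.2. The effect of an atom

The largest atom slows the chain down from every starting point. To prove this, we turn the recursion (2) into a differential equation.

**Lemma 6.** *For every $x$, $\rho_n(x)\ge\kappa$.*

**Proof.** We may assume that $b>0$ and, after a translation, that $\alpha\{0\}=b$. If $x=0$, then $K^m(0,\{0\})\ge\kappa^m$, whereas $\mathscr M\{0\}=0$. So let $x\ne0$, and suppose that $\rho_n(x)<\kappa$.

The series $\sum_mw^m\nu_m$ then converges in total variation in an open disc centred at $0$ which contains some $w_1>1/\kappa$. In that disc define
$$\sigma_w=\mathscr M-(1-w)\sum_{m\ge0}w^m\nu_m,\qquad G(u,w)=\int(e^{-u}-iy)^{-a}\,\sigma_w(dy),\quad u\ge0.$$
Then $\sigma_w=(1-w)\delta_x+w\sigma_wK$. The function $G$ is holomorphic in $w$, and locally uniformly in $w$,
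$$|G(u,w)|\le Ce^{au}. \tag{17}$$

For $\zeta,\zeta'$ with positive real parts, the classical Beta integral gives
$$\mathbb E\big(A\zeta+(1-A)\zeta'\big)^{-a-n}=\zeta^{-a}(\zeta')^{-n}.$$
Writing $(\partial_u)_n=\partial_u(\partial_u+1)\cdots(\partial_u+n-1)$, we also have
$$(\partial_u)_n(e^{-u}-iy)^{-a}=(a)_ne^{-nu}(e^{-u}-iy)^{-a-n}.$$
Integrate the last identity against $\sigma_w=(1-w)\delta_x+w\sigma_wK$. This gives
$$(\partial_u)_nG=w\,k(u)\,G+(1-w)(a)_ne^{-nu}(e^{-u}-ix)^{-a-n}, \tag{18}$$
where
$$k(u)=(a)_n\,\mathbb E(1-ie^uT)^{-n}\longrightarrow(a)_n\,\mathbb P(T=0)=(b)_n\qquad(u\to\infty).$$
The last term of (18) is $O(e^{-nu})$, because $x\neq0$.

The limiting characteristic equation is $(z)_n=w(b)_n$. For $w\in[0,w_1]$ it has a unique nonnegative root $\beta(w)$, which is simple. All other roots have smaller real part, since $|(z)_n|>(\beta)_n$ whenever $\operatorname{Re}z\ge\beta\ge0$ and $z\ne\beta$. Moreover,
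$$\beta(0)=0,\qquad\beta(w_1)>\beta(1/\kappa)=a.$$
By continuity of the roots, we can choose a thin open rectangle $\Omega\supset[0,w_1]$, with closure inside the disc, such that near $\bar\Omega$ the root $\beta(w)$ of largest real part is unique and simple, and $\operatorname{Re}\beta(w)\ge-1/2$. The function $\beta$ is then holomorphic there.

Write (18) as a first-order system. Its matrix is $\mathsf B(w)+o(1)$ as $u\to\infty$, uniformly on $\bar\Omega$, where $\mathsf B(w)$ is the companion matrix of the limiting equation. By Schur triangularization,
$$\|e^{u\mathsf B(w)}\|\le C(1+u)^{n-1}e^{u\operatorname{Re}\beta(w)},\qquad w\in\bar\Omega.$$
Apply variation of constants from a sufficiently large $u_0$, at which the initial data are bounded uniformly in $w$. Gronwall's inequality then shows that, for every $\varepsilon>0$, the holomorphic functions $f_u(w)=e^{-u\beta(w)}G(u,w)$ satisfy
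$$|f_u(w)|\le C_\varepsilon e^{\varepsilon u},\qquad w\in\bar\Omega.$$

On the other hand, (17) and $\beta(w_1)>a$ give $|f_u|\le Ce^{-cu}$ on a small closed disc $D\subset\Omega$ centred at $w_1$. Let $\theta>0$ be the harmonic measure of $\partial D$ in $\Omega\setminus D$, seen from $0$. The maximum principle for $\log|f_u|$ (the two-constants theorem; see [13]) yields
$$|f_u(0)|\le C'_\varepsilon e^{(\varepsilon-c\theta)u}.$$
For $\varepsilon<c\theta$ this tends to $0$. But $f_u(0)=(e^{-u}-ix)^{-a}$, whose modulus tends to $|x|^{-a}$. This is a contradiction. ∎

### A.3. Proofs of Theorems 2–4

**Proof of Theorem 3.** (i) Take $x=0$. The lower bound follows from Lemmas 2 and 4.

For the upper bound, use Lemma 1 with $l=3$ and $\delta$ as in (5). If $|f|\le1$, then $S_kf$ is of class $C^2$ and $\|S_kf\|_{C^2}\le Cr^k$. By Lemmas 2 and 4,
$$|\nu_{m-k}(S_kf)|\le Cr^ke_{m-k}(0).$$
The remainder in (7) is at most $Cr^me_0(0)$. This proves the upper bound.

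Now let $\kappa<\lambda(2)$. For $0<t<1$ we have $\varphi(tz)\ge t^2\varphi(z)$ and $|\psi(tz)-t\psi(z)|\le\varphi(z)$. Hence
$$V_{j+1}\ge\lambda(2)V_j,\qquad|U_{j+1}-\lambda(1)U_j|\le V_j.$$
Iterating backwards and using $\lambda(2)<\lambda(1)$, we obtain
$$V_{m-k}+|U_{m-k}|\le C\lambda(2)^{-k}(V_m+|U_m|).$$
The choice $r\in(\kappa,\lambda(2))$ then gives $d_m(0)\le Ce_m(0)$.

(ii) Here $M$ is integrable with mean $\mu$. By (4), for $\|g\|_{C^2}\le1$,
$$\lambda(1)^{-m}\nu_mg=\mathbb E_1\Big[(M-x)\int_0^1g'(R_m+\Pi_mx+t\xi_m)\,dt\Big].$$
This is bounded by $\mathbb E|M-x|$. By dominated convergence it tends to $(\mu-x)\mathbb E_1g'(R_\infty)$, uniformly in $g$.

Apply Lemma 1 with $l=3$, and with $r\in(\kappa,\lambda(1))$ in (5). After (7) is divided by $\lambda(1)^m$, its $k$th summand is at most $C(r/\lambda(1))^k$ for $|f|\le1$, and converges uniformly in $f$ as $m\to\infty$. The remainder tends to $0$.

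Therefore $\lambda(1)^{-m}\nu_m$ converges in total variation to a finite signed measure $\nu$, which satisfies $\nu g=(\mu-x)\mathbb E_1g'(R_\infty)$ for smooth compactly supported $g$. The law of $R_\infty$ does not depend on $x$. Taking any $x\ne\mu$ shows that its distributional derivative is a finite signed measure, so it has a density $h$. For every $x$ we then have $\nu=(x-\mu)h'$, as required.

(iii) Take $x=0$. Since
$$\ell(2w)-\ell(w)=\tfrac12\int\log(1+3\varphi(wy))\,\alpha(dy),$$
slow variation and (12) give $\vartheta(w)^2=o(\ell(w))$ as $w\to0$. Hence $1-\operatorname{Re}e^{-\Lambda(w)}\sim\ell(w)$.

Let $Z$ be an independent standard Cauchy r.v. By the Poisson formula, $\mathbb E(1+izZ)^{-a}=(1+|z|)^{-a}$ for real $z$. Thus (11) gives
$$\mathbb E\omega(wM)=\mathbb E\big[1-\operatorname{Re}e^{-\Lambda(wZ)}\big]\sim\ell(w),\qquad w\downarrow0.$$
The last step is by dominated convergence, since the integrand divided by $\ell(w)$ is at most $C(1+|Z|^{1/2})$. For small $|wZ|$, this bound follows from monotonicity and Potter's inequality $\ell(tw)\le Ct^{1/2}\ell(w)$, valid for $t\ge1$ and small $tw$ ([1], Theorem 1.5.6). Otherwise it follows from $1/\ell(w)\le Cw^{-1/2}$.

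Bounded convergence also gives $\mathbb E\ell(Aw)\sim\ell(w)$. Both equivalences may be integrated against the law of $\Pi_m$, because
$$\mathbb P(\Pi_m>\varepsilon)\le\varepsilon^{-3}\lambda(3)^m,\qquad\mathbb E\ell(\Pi_m)\ge\ell(1)\lambda(2)^m. \tag{19}$$
It follows that $L_m\sim\mathbb E\ell(\Pi_m)$ and $L_{m+1}/L_m\to1$. Lemma 5 now gives $\liminf d_m(0)/L_m\ge1$.

For the reverse inequality, choose $\delta$ with $Q(\delta)<1$ and divide (10) by $L_m$. For each $\varepsilon>0$ we have $L_{m-k}/L_m\le C_\varepsilon(1+\varepsilon)^k$, while $\tau_1$ has a geometric tail. By Lemma 5 and dominated convergence, the right-hand side tends to $\sum_k\mathbb P(\tau_1=k)=1$. ∎

**Proof of Theorem 2.** Take $x=0$, and let $Y$ be an independent r.v. with law $\alpha_0$. We first show that, if $s_*<\infty$,
$$\limsup_m\big(\mathbb E\ell(\Pi_m)\big)^{1/m}\ge\lambda(s_*). \tag{20}$$
If (20) fails, then $\mathbb P(\Pi_m|Y|>1)\le C\lambda(s)^m$ for some $s>s_*$. Put $t=-\mathbb E_s\log A>0$, and let $0<\varepsilon<t$. The law of large numbers under $\mathbb P_s$ gives, for large $m$,
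$$\mathbb P(\Pi_m\ge e^{-(t+\varepsilon)m})\ge\lambda(s)^m\,\mathbb E_s\big[\Pi_m^{-s};|\log\Pi_m+tm|\le\varepsilon m\big]\ge\tfrac12\lambda(s)^me^{s(t-\varepsilon)m}.$$
By independence, $\mathbb P(|Y|>e^{(t+\varepsilon)m})\le Ce^{-s(t-\varepsilon)m}$. Hence $s_*\ge s(t-\varepsilon)/(t+\varepsilon)$, which is false for small $\varepsilon$. This proves (20).

*The case $s_*>0$.* By Theorem 3(i) and Lemma 6,
$$\rho_n(0)=\max\Big\{\kappa,\ \limsup_me_m(0)^{1/m}\Big\}.$$
We have $|\log(1+iz)|\le C|z|^s$ for $0<s\le1$, and $|\log(1+iz)-iz|\le C|z|^s$ for $1<s\le2$. Using the second inequality when $\mu=0$, we get $e_m(0)\le C\lambda(s)^m$ for all $0<s<s(0)$. So the upper limit is at most $\lambda(s(0))$.

The opposite inequality follows from three lower bounds, which together cover all cases:

- if $s(0)=s_*$, use (20) and $e_m(0)\ge\mathbb E\ell(\Pi_m)$;
- if $s(0)=2$, use the second inequality in (19);
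- if $s_*>1$ and $\mu\ne0$, then $\lambda(1)^{-m}\mathbb E\Lambda(\Pi_m)=\mathbb E_1[\Lambda(\Pi_m)/\Pi_m]\to ia\mu\neq0$.

*The case $s_*=0$.* We must show that $\rho_n(0)=1$. Since $L_m\ge cV_m$, Lemma 2 and (20) imply that $r^{-m}L_m$ is unbounded for every $r\in(0,1)$. Whenever this sequence reaches a new maximum at time $m+1$, we have
$$L_{m+1}\ge rL_m,\qquad L_m\ge L_{m+1}\ge r^{m+1}L_0.$$
Letting $r\uparrow1$, we obtain a subsequence along which both $L_{m+1}/L_m$ and $L_m^{1/m}$ tend to $1$. Lemma 5 completes the proof. ∎

**Proof of Theorem 4.** Let $x=1/4$ and $N=40$. For small $\varepsilon>0$, put $y_j=\varepsilon^{N+1-j}$, $j=1,\dots,N$. Let $\alpha_0$ be uniform on the union of the $2N$ intervals of radius $\varepsilon^{N+1}$ centred at the points $y_j$ and $1-y_j$. We first let $a\to0$, and then choose $\varepsilon$.

*Step 1: the limit $a\to0$.* Let $Y,Y'$ be independent with law $\alpha_0$. Writing $\mathcal L$ for the law of a r.v., define
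$$\varsigma_t=\mathcal L\big((1-t)Y+tx\big)-\mathcal L\big((1-t)Y+tY'\big),\qquad0<t<1.$$
Define $\varsigma_t^{a,n}$ in the same way, with $(T,M)$ in place of $(Y,Y')$. By the invariance of $\mathscr M$,
$$K(x,\cdot)-\mathscr M=\frac1{B(a,n)}\int_0^1t^{a-1}(1-t)^{n-1}\varsigma_t^{a,n}\,dt.$$

Let $n\in\{1,2\}$. By the conditioning used in Theorem 1, the density of $T$ has total variation at most twice that of the density of $\alpha_0$. Since $|M-x|\le1$, it follows that $\|\varsigma^{a,n}_t\|\le Ct$, uniformly in $a$.

As $a\to0$, the law of $T$ tends to $\alpha_0$ in total variation, and $\mathscr M$ tends to $\alpha_0$ weakly. Convolution with a fixed density turns weak convergence into convergence in total variation, so $\|\varsigma_t^{a,n}-\varsigma_t\|\to0$. Since $aB(a,n)\to1$, dominated convergence gives
$$a^{-1}d_1^{(n)}(x)\to\tfrac12\|\zeta_n\|,\qquad\text{where }\ \zeta_n=\int_0^1t^{-1}(1-t)^{n-1}\varsigma_t\,dt.$$

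The measures $\zeta_1$ and $\zeta_2$ are absolutely continuous and have total mass zero. Let $S$ be the set where the density of $\zeta_1$ is negative, and let $W$ be an independent uniform r.v. on $(0,1)$. Since $\zeta_1-\zeta_2=\int_0^1\varsigma_t\,dt$,
$$\tfrac12\|\zeta_2\|\ge-\zeta_2(S)=\tfrac12\|\zeta_1\|+p_1-p_2,$$
where
$$p_1=\mathbb P\big((1-W)Y+Wx\in S\big),\qquad p_2=\mathbb P\big((1-W)Y+WY'\in S\big).$$
It remains to show that $p_1>p_2$ for small $\varepsilon$.

*Step 2: the limit $\varepsilon\to0$.* The image of $dt/t$ on $(0,1)$ under $t\mapsto(1-t)y+ty'$ has density $(\mathbf 1\{y<z\}-\mathbf 1\{y'<z\})/(z-y)$ at $z$. Thus, off the support of $\alpha_0$, the density of $\zeta_1$ is
$$\big(\alpha_0(-\infty,z)-\mathbf 1\{x<z\}\big)\,I(z),\qquad I(z)=\mathbb E(z-Y)^{-1}. \tag{21}$$

For fixed $z\in(0,1)$, as $\varepsilon\to0$, we have $\alpha_0(-\infty,z)\to\frac12$ and $I(z)\to\frac12\big(z^{-1}-(1-z)^{-1}\big)$. Hence $\mathbf 1_S\to\mathbf 1_{(1/4,1/2)}$ almost everywhere. Keeping only the event that $Y$ is near $1$, we obtain
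$$\liminf_{\varepsilon\to0}p_1\ge\tfrac12\cdot\tfrac13=\tfrac16.$$

For $p_2$ we distinguish three cases.

- The r.v.s $Y,Y'$ lie near opposite endpoints of $[0,1]$. The contribution tends to $\frac12\cdot\frac14=\frac18$.
- They lie in the same small interval. This has probability $1/(2N)$.
- They lie in different intervals near the same endpoint. By the symmetry of (21) near the endpoints, it is enough to treat the endpoint $0$.

In the last case, the larger of the two centres is $y_j$ with probability $2(j-1)/(2N)^2$. Conditionally on this event, $((1-W)Y+WY')/y_j$ tends in total variation to a uniform r.v. on $(0,1)$. For fixed $t\in(0,1)$, the point $ty_j$ is eventually outside the support of $\alpha_0$, the first factor in (21) is positive there, and
$$2Ny_j\,I(ty_j)\to\frac{j-1}t-\frac1{1-t}.$$
This limit is positive for $t<1-1/j$. The conditional probability of falling in $S$ is therefore at most $1/j+o(1)$.

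Altogether,
$$\limsup_{\varepsilon\to0}p_2\le\frac18+\frac1{2N}+2\sum_{j=2}^N\frac{2(j-1)}{4N^2j}\le\frac18+\frac3{2N}<\frac16.$$
The theorem follows by choosing first $\varepsilon$, and then $a$, small enough. ∎
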